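\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GLP}{\mathbf{GLP}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Int}{int}
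\DeclareMathOperator{\Add}{Add}

\title[The strength of the ordinal completeness of GLP]{The consistency strength of the completeness of the provability logic GLP for the derived topologies on ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the completeness of the polymodal provability logic $\GLP$ for the derived topologies on the ordinals is equiconsistent with the existence of weakly compact cardinals of every order below $\varepsilon_0$. In particular, it is weaker than one $\Pi^1_2$-indescribable cardinal. We also find the exact strength for the fragment with modalities $[0],\dots,[n]$, for each $n\geq 2$.
\end{abstract}
\maketitle

\section{Introduction}

Japaridze's logic $\GLP$ has modalities $[0],[1],\dots$, each of which obeys the G\"odel--L\"ob logic $\GL$. They describe provability predicates of increasing strength, and the variable-free formulas of $\GLP$ provide a notation system for the ordinal $\varepsilon_0$ \cite{bek04}. The logic is Kripke incomplete, but it has a natural interpretation on the ordinals. Let $\tau_0$ be the interval topology, let $d_j(A)$ be the set of $\tau_j$-limit points of $A$, and let $\tau_{j+1}$ be generated by $\tau_j$ and all the sets $d_j(A)$. These are the \emph{derived topologies}; $\tau_1$ is the club topology and $\tau_2$ is the Mahlo topology. Reading $\langle j\rangle$ as $d_j$ makes all theorems of $\GLP$ valid. Whether the converse can hold, and from which hypotheses, is a central problem of the area; see \cite[Section 12.2]{bg14}.

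Abashidze \cite{abashidze} and Blass \cite{blass} proved $\GL$ complete for $\tau_0$. Using square sequences, Blass did the same for $\tau_1$, and Beklemishev \cite{bekglb} treated $\tau_0$ and $\tau_1$ together. Golshani and Zoghifard \cite{gz} answered a question of Blass by forcing, from strong cardinals, the completeness of $\GL$ for the filter sequence of normal measures, and they asked for the exact strength of that statement. The present paper solves the corresponding problem for $\GLP$ and the derived topologies.

From $\tau_2$ on, large cardinals are unavoidable, by work of Magidor \cite{magidor}. In $L$, for $j\geq1$, the topology $\tau_{j+1}$ is discrete unless there is a $\Pi^1_j$-indescribable cardinal \cite{bms,bagaria}. Bagaria, Magidor and Mancilla \cite{bmm} obtained a non-simultaneous form of higher stationary reflection from less, but the derived topologies require the simultaneous form. Recently Golshani \cite{golshani} proved completeness theorems for $\GL$ and $\GLP$ with respect to the derived topologies, starting from coherent sequences of normal measures. The situation in $L$ suggests that the right hypothesis for $\GLP$ is a $\Pi^1_j$-indescribable cardinal for every $j$. We show that much less suffices.

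Say that an inaccessible cardinal $\kappa$ has \emph{order at least $\alpha$} if for every $\beta<\alpha$ the cardinals of order at least $\beta$ form a $\Pi^1_1$-indescribable subset of $\kappa$. Thus order at least $1$ is weak compactness. Let $\GLP_n$ be the fragment with modalities $[0],\dots,[n]$, let $\GLP_\omega=\GLP$, and put
\[
\Lambda_2=\omega,\qquad \Lambda_{n+1}=\omega^{\Lambda_n},\qquad \Lambda_\omega=\varepsilon_0 .
\]

\begin{theorem}\label{main}
Let $2\leq n\leq\omega$. The following are equiconsistent over $ZFC$.
\begin{enumerate}
\item[(a)] $\GLP_n$ is complete for the derived topologies on some ordinal.
\item[(b)] For each $\alpha<\Lambda_n$ there is a weakly compact cardinal of order at least $\alpha$.
\end{enumerate}
More precisely, each of \textup{(a)} and \textup{(b)} implies that \textup{(b)} holds in $L$. If \textup{(b)} holds in $L$, then \textup{(a)} holds in a cofinality preserving set generic extension of $L$.
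\end{theorem}

Having order at least $\beta$ is a $\Pi^1_2$ property. Hence a $\Pi^1_2$-indescribable cardinal is a limit of cardinals of every countable order, and we get the following.

\begin{corollary}\label{cor}
Relative to a $\Pi^1_2$-indescribable cardinal, it is consistent that $\GLP$ is complete for the derived topologies while $L$ has no $\Pi^1_2$-indescribable cardinal.
\end{corollary}

Beklemishev and Gabelaia \cite{bg13} proved in $ZFC$ that $\GLP$ is complete for certain non-canonical spaces, in which every topology is enlarged by Zorn's lemma before the next one is formed. Our idea is to make the derived topologies themselves maximal in a similar sense. At each weakly compact cardinal we build a maximal filter of open sets, and we add generic closed sets which turn it into the true neighborhood filter. Weak compactness can be resurrected by destroying all but finitely many of these sets. Resurrection arguments go back to Kunen \cite{kunen}, and were used by Hayut and Lambie-Hanson \cite{hlh} to separate degrees of simultaneous reflection. The use of generics from a lower stage to reflect $\Pi^1_1$ statements follows Jech and Shelah \cite{js}.

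Section \ref{prelim} fixes notation. The lower bound is proved in Section \ref{lower}. Section \ref{forcing} constructs the model, and Section \ref{complete} shows that completeness holds in it. Section \ref{remarks} contains some consequences and a question.

\section{Some preliminaries}\label{prelim}

\subsection{Preliminaries from provability logic}

The logic $\GLP$ has the axioms and rules of $\GL$ for each modality, together with $[i]\varphi\to[j]\varphi$ and $\langle i\rangle\varphi\to[j]\langle i\rangle\varphi$ for $i<j$. A valuation on an ordinal $\Theta$ assigns subsets of $\Theta$ to formulas, commutes with the Boolean operations, and interprets $\langle j\rangle$ by $d_j$. Completeness for $\Theta$ means that every non-theorem fails at some point under some valuation.

By an \emph{$i$-tree} we mean a finite rooted tree whose edges are labeled by integers $\geq i$, so that labels never decrease along a path leading away from the root. For a node $w$, let $w^j$ be the node reached by moving from $w$ towards the root for as long as the edges have labels $>j$. Let $R_j(w)$ be the set of proper descendants $v$ of $w^j$ such that the path from $w^j$ to $v$ begins with the label $j$. Define $R_{\geq j}(w)$ likewise, with a first label $\geq j$. The relations $R_j$ make the tree a Kripke frame. These are the rooted finite tree-like $J$-frames, presented by joining the root of each $(j+1)$-sheet to the roots of its immediate $R_j$-successor sheets.

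\begin{proposition}[Beklemishev \cite{bek10}; see {\cite[Section 6]{bg13}}]\label{jtree}
Suppose $\GLP\nvdash\varphi$, and let $[m]$ be the largest modality in $\varphi$. There is a Kripke model on a $0$-tree with labels $\leq m$ such that $\varphi$ is false at the root, and $[j]\psi\to[k]\psi$ is true at every node whenever $[j]\psi$ is a subformula of $\varphi$ and $j<k\leq m$.
\end{proposition}

The next notion is a form of the $J$-morphisms of \cite{bg13}.

\begin{definition}
A map $g$ from a set of ordinals to a tree is \emph{$j$-correct} if for every $\gamma$ in its domain:
\begin{enumerate}
\item[(A)] $\gamma\in d_j(g^{-1}(v))$ for every $v\in R_j(g(\gamma))$;
\item[(B)] $g^{-1}[R_{\geq j}(g(\gamma))]\cup\{\gamma\}$ is a $\tau_j$-neighborhood of $\gamma$.
\end{enumerate}
\end{definition}

\begin{lemma}\label{reduction}
Suppose that for every $0$-tree $S$ with labels $\leq n$ there are $\theta<\Theta$ and $g:[1,\theta]\to S$ such that $g(\theta)$ is the root and $g$ is $j$-correct for all $j$. Then $\GLP_n$ is complete for $\Theta$.
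\end{lemma}

\begin{proof}
Take the model of Proposition \ref{jtree} and pull its valuation back along $g$. We check by induction that each subformula of $\varphi$ holds at $\gamma$ iff it holds at $w=g(\gamma)$. If $[j]\psi$ fails at $w$, use (A). If it holds at $w$, then it holds at $w^j$, and hence so does $[k]\psi$ for all $k\geq j$. Thus $\psi$ holds throughout $R_{\geq j}(w)$, and (B) applies.
\end{proof}

We also use a transfinite version of Blass's trees. The nodes of $\K_\alpha$ are the finite sequences $\langle(\alpha_1,m_1),\dots,(\alpha_r,m_r)\rangle$ with $\alpha>\alpha_1>\dots>\alpha_r$ and $m_i<\omega$, ordered by extension. The rank $\rk$ of such a node is $\alpha_r$, and $\rk\langle\rangle=\alpha$. The cone above a node of rank $\beta$ is a copy of $\K_\beta$.

\subsection{Preliminaries from set theory}

We write $j$-open, $j$-closed, $\Int_j$, $\cl_j$ for the notions attached to $\tau_j$, and $\rho_j$ for its Cantor--Bendixson rank function. A set $U\subseteq\gamma$ is a \emph{punctured $j$-neighborhood} of $\gamma$ if $U\cup\{\gamma\}$ is a $j$-neighborhood of $\gamma$. This notion depends only on $\mathcal P(\gamma)$.

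Ordinals of cofinality $\leq\omega$ are $1$-isolated. At the other ordinals, the punctured $1$-neighborhoods form the club filter, and the punctured $2$-neighborhoods are generated by the sets $d_1(B)\cap\gamma$ with $B$ stationary in $\gamma$. Put $\ell(0)=0$ and $\ell(\xi+\omega^\beta)=\beta$.

\begin{lemma}\label{basic}
\leavevmode
\begin{enumerate}
\item $d_j(A)$ is $j$-closed, and $d_j(\cl_jA)=d_j(A)$.
\item The set $\{\rho_j<\xi\}$ is $j$-open, and $\{\rho_j>\xi\}$ is $(j+1)$-open. We have $\gamma\in d_j\{\rho_j=\xi\}$ iff $\gamma\in d_j\{\rho_j\geq\xi\}$ iff $\xi<\rho_j(\gamma)$.
\item $\rho_{j+1}(\gamma)\leq\ell(\rho_j(\gamma))$.
\item Every $(j+1)$-neighborhood of $\gamma$ contains a $j$-closed $(j+1)$-neighborhood of $\gamma$.
\item Let $\iota$ be an increasing continuous map on $[1,\kappa]$ which sends successor ordinals to ordinals of cofinality $\leq\omega$. For each $j\geq1$, $\iota$ is a $\tau_j$-homeomorphism onto a $j$-open set.
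\end{enumerate}
\end{lemma}

\begin{proof}
(1) and (2) are standard facts on scattered spaces; see \cite{bg13}. For (3), use induction on $\gamma$. If $\rho_j(\gamma)=\xi+\omega^\beta$, then the points $\gamma'<\gamma$ with $\xi<\rho_j(\gamma')<\rho_j(\gamma)$ form a punctured $(j+1)$-neighborhood, and they satisfy $\ell(\rho_j(\gamma'))<\beta$. For (4), take a basic neighborhood $U\cap d_j(A_1)\cap\dots\cap d_j(A_r)$ and shrink $U$ to a $j$-closed $j$-neighborhood, using induction if $j>0$. Item (5) is clear for $j=1$, and forming the next topology commutes with passing to an open subspace.
\end{proof}

By (5), for $j\geq1$ the $j$-neighborhoods of a limit ordinal $\gamma$ are copies of those of $\cf\gamma$, by a map which preserves the cofinalities of limit ordinals.

A \emph{$\Pi^1_1$ statement} at an inaccessible $\delta$ is a pair $\sigma=(\varphi,X)$, where $\varphi$ is a $\Pi^1_1$ sentence and $X\subseteq V_\delta$. It is true if $(V_\delta,\in,X)\models\varphi$. Put $\sigma{\restriction}\gamma=(\varphi,X\cap V_\gamma)$. A set $B\subseteq\delta$ is $\Pi^1_1$-indescribable if every true $\sigma$ has a true restriction to some inaccessible $\gamma\in B$.

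Write $\ord(\delta)$ for the largest $\alpha$ such that $\delta$ has order at least $\alpha$. If $\beta<\ord(\delta)$, then the set of cardinals of order exactly $\beta$ is $\Pi^1_1$-indescribable in $\delta$. Indeed, the least $\gamma$ of order at least $\beta$ with $\sigma{\restriction}\gamma$ true has order exactly $\beta$.

We use two standard facts about forcing at an inaccessible $\delta$. Here $\delta$-closed means that descending sequences of length $<\delta$ have lower bounds. First, $\delta$-closed forcing preserves true $\Pi^1_1$ statements at $\delta$, since a descending $\delta$-sequence of conditions can decide a counterexample together with its Skolem functions. Second, an atomless $\delta$-closed forcing of size $\delta$ is equivalent to $\Add(\delta,1)$. See \cite{cummings} for this and for Easton iterations.

Finally, by a theorem of Jensen, $L$ has a \emph{global square} sequence; see \cite{devlin}. It assigns to each singular limit ordinal $\beta$ a club $C_\beta\subseteq\beta$ with $\otp C_\beta<\beta$, in such a way that every limit point $\beta'<\beta$ of $C_\beta$ is singular and $C_{\beta'}=C_\beta\cap\beta'$. It remains a global square in any cofinality preserving extension.

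\section{The lower bound}\label{lower}

This section is a relativized form of Magidor's theorem \cite{magidor} that simultaneous reflection yields weak compactness in $L$.

\begin{lemma}\label{thread}
Let $\kappa$ be regular, $B\subseteq D\subseteq\kappa$ and $\kappa\in d_2(B)$. Let $w_\xi\subseteq\xi$ for $\xi\in D$. Suppose each $\gamma\in B$ of uncountable cofinality has a club of $\xi\in D$ with $w_\xi=w_\gamma\cap\xi$. Then for some $w\subseteq\kappa$ we have $w_\xi=w\cap\xi$ for stationarily many $\xi\in D$.
\end{lemma}

\begin{proof}
For $\eta<\kappa$, split $D\setminus(\eta+1)$ into two parts according to whether $\eta\in w_\xi$. They do not reflect together at any point of $B$, so one of them is nonstationary. Since $D$ is stationary, the other one is stationary, and we let it decide whether $\eta\in w$. Now take a diagonal intersection.
\end{proof}

\begin{lemma}\label{down}
Let $\kappa$ be regular, $B\subseteq\kappa$, $B\in L$ and $\kappa\in d_2(B)$. Then the $L$-inaccessible cardinals form a punctured $2$-neighborhood of $\kappa$. Moreover, in $L$, $\kappa$ is inaccessible and $B$ is $\Pi^1_1$-indescribable.
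\end{lemma}

\begin{proof}
Suppose $\kappa$ were a $2$-limit of $L$-singular limit ordinals. Applying Lemma \ref{thread} to the global square of $L$, we would find a stationary set on which $\xi\mapsto\otp C_\xi$ is injective and regressive. This is impossible. So $\kappa$ is inaccessible in $L$, and the first assertion follows. We may assume that $B$ consists of $L$-inaccessibles.

Suppose that in $L$ a statement $(\varphi,X)$, with $X\subseteq\kappa$, is true at $\kappa$ and false at every $\gamma\in B$. Call $\nu>\xi$ \emph{suitable for $\xi$} if $X\cap\xi\in L_\nu$, and $L_\nu$ is a model of $ZF^-$ in which $\xi$ is inaccessible and $(\varphi,X\cap\xi)$ is false at $\xi$. Let $D\supseteq B$ be the set of $\xi<\kappa$ having a suitable $\nu$, and let $M_\xi=(L_\nu,\in,\xi,X\cap\xi)$ for the least one. By condensation and minimality, $M_\xi$ is the Skolem hull of $\xi$. Let $w_\xi\subseteq\xi$ code, by G\"odel pairing, the theory of $M_\xi$ with parameters from $\xi$.

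If $\gamma\in B$, then for club many $\xi<\gamma$ the hull of $\xi$ in $M_\gamma$ meets $\gamma$ in $\xi$. Its transitive collapse has suitable height and satisfies that no ordinal is suitable, so it is $M_\xi$. Thus $w_\xi=w_\gamma\cap\xi$. By Lemma \ref{thread} there is a stationary set such that for $\xi<\xi'$ in it there is a unique elementary embedding $M_\xi\to M_{\xi'}$ which is the identity on $\xi$. The direct limit is well-founded because $\cf\kappa>\omega$, so it has the form $(L_\nu,\in,\kappa,X)$. It contains a counterexample to $(\varphi,X)$, a contradiction.
\end{proof}

\begin{lemma}\label{rankorder}
If $0<\alpha<\varepsilon_0$ and $\rho_2(\gamma)\geq\alpha$ for some $\gamma$, then $L$ has a cardinal of order at least $\alpha$.
\end{lemma}

\begin{proof}
If $0^\sharp$ exists, then $L$ has $\Pi^1_2$-indescribable cardinals. Otherwise, by Jensen's covering theorem \cite{devlin}, singular cardinals are singular in $L$ and their successors are computed correctly there. We show by induction on $\alpha>0$ that a regular $\kappa$ with $\rho_2(\kappa)\geq\alpha$ has order at least $\alpha$ in $L$; this applies to $\cf\gamma$.

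The successor of a regular cardinal has a nonreflecting stationary subset, and $\kappa$ is inaccessible in $L$ by Lemma \ref{down}. So $\kappa$ is a limit cardinal. Hence the cardinals which are inaccessible in $L$ form a punctured $2$-neighborhood of $\kappa$, and they are all regular. For $\beta<\alpha$, those with $\rho_2=\beta$ have $\kappa$ as a $2$-limit point and have order at least $\beta$ in $L$. Apply Lemma \ref{down} to the set of cardinals below $\kappa$ whose order in $L$ is at least $\beta$.
\end{proof}

Suppose (a) of Theorem \ref{main} holds. For finite $j$ with $2\leq j\leq n$ and for $m<\omega$, the formula $[j]^m\bot$ is not a theorem, so $\rho_j$ takes the value $m$. By Lemma \ref{basic}(3), $\rho_2$ then takes all values below $\Lambda_n$. The same is true under (b): a cardinal is a $2$-limit point of each of its $\Pi^1_1$-indescribable subsets, so $\rho_2(\kappa)\geq\ord(\kappa)$. In both cases (b) holds in $L$, by Lemma \ref{rankorder}.

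\section{The forcing construction}\label{forcing}

Assume that (b) holds in $L$. From now on $\ord$ is computed in $L$. Let $\Omega$ be the supremum, over $\alpha<\Lambda_n$, of the least cardinals of order $\alpha$. Every inaccessible below $\Omega$ has order $<\Lambda_n$, and each such order occurs cofinally in $\Omega$.

\begin{theorem}\label{model}
There is a cofinality and $GCH$ preserving extension of $L$, containing a map $f$ from the inaccessibles below $\Omega$ to $\K_{\varepsilon_0}$, in which the following hold for all $\delta<\Omega$.
\begin{enumerate}
\item[$(\dagger)_1$] $\rho_2(\delta)=\ord(\cf\delta)$ if $\cf\delta$ is inaccessible, and $\rho_2(\delta)=0$ otherwise.
\item[$(\dagger)_2$] $\rho_{j+1}(\delta)=\ell(\rho_j(\delta))$ for $j\geq2$.
\item[$(\dagger)_3$] If $k\geq2$ and $\rho_{k+1}(\delta)$ is a successor, then every punctured $(k+1)$-neighborhood of $\delta$ contains a set $U\cap\{\rho_k>\xi\}$, where $U$ is a punctured $k$-neighborhood of $\delta$ and $\xi<\rho_k(\delta)$.
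\item[$(\dagger)_4$] Let $\delta$ be inaccessible. Then $\rk f(\delta)=\rho_2(\delta)$, and
\[
O_\delta=\{\gamma<\delta: f(\gamma)\text{ properly extends }f(\delta)\}
\]
is a punctured $2$-neighborhood of $\delta$. If $\rho_2(\delta)$ is a successor, then $\delta\in d_2(f^{-1}(y))$ for every immediate successor $y$ of $f(\delta)$.
\end{enumerate}
\end{theorem}

We use an Easton support iteration $\RR$ of length $\Omega$, acting at the inaccessible cardinals. At stage $\delta$, an atomic forcing first chooses $f(\delta)$ among the nodes of rank $\ord(\delta)$. Call the resulting model $W$. Then we force with a poset $\PP$ which has size $\delta^+$, is $\delta^+$-c.c.\ and is $\delta$-strategically closed. By the usual factor arguments, $\RR$ preserves cofinalities and $GCH$, and the stages from $\delta$ on add no bounded subsets of $\delta$.

By Lemmas \ref{basic}(5) and \ref{down}, it is enough to secure $(\dagger)_1$--$(\dagger)_4$ at inaccessibles of positive order. All other regular cardinals are $2$-isolated.

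Fix an inaccessible $\delta<\Omega$. The objects belonging to an earlier stage $\gamma$ will carry a superscript $\gamma$. Call a generic extension of $W$ \emph{mild} if it has no new sequences of ordinals of length $<\delta$. Closures and interiors of subsets of $\delta$ are taken in the space $\delta$. They are absolute between mild extensions.

\subsection{The iteration at $\delta$}

For $A\subseteq\delta$ and $j\geq1$, let $\QQ(A,j)$ consist of the pairs $(h,t)$, where $h<\delta$ and $t$ is a $j$-closed subset of $A\cap[0,h]$, ordered by end-extension. We call $h$ the height of the condition. The height can always be raised without changing $t$. The forcing adds a $j$-closed subset of $A$.

The poset $\PP=\PP_{\delta^+}$ is an iteration $\langle\PP_\beta,\QQ_\beta:\beta<\delta^+\rangle$ with supports of size $<\delta$. We write $G_\beta$ for the $\PP_\beta$-generic filter and $G$ for $G_{\delta^+}$. If $\beta$ is not a limit ordinal, then $\QQ_\beta$ is either $\Add(\delta,1)$ or some $\QQ(A,j)$, to be specified below. In the latter case $T_\beta$ is the generic subset of $A$. For all other $\beta$ let $T_\beta=\emptyset$.

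For each $\beta<\delta^+$ fix in $W$ a continuous increasing sequence $\langle I^\beta_\xi:\xi<\delta\rangle$ of sets of size $<\delta$ with union $\beta$. For finite $a\subseteq\beta$ put
\[
E^\beta_a=\{\xi<\delta:\xi\notin T_i\text{ for all }i\in I^\beta_\xi\setminus a\},
\qquad
\Gamma_\beta=\bigcup_{a\in[\beta]^{<\omega}}\Int_1(E^\beta_a).
\]
If $\beta$ is a limit ordinal, $\QQ_\beta$ shoots a club through $\Gamma_\beta$ by closed bounded subsets. The height of such a subset is its maximum.

Every iterand is a subset of $V_\delta^W$, and we take the conditions of $\PP$ to be partial functions from $\delta^+$ to $V_\delta^W$. Thus $|\PP_\beta|\leq\delta$ for $\beta<\delta^+$, and $\PP$ is $\delta^+$-c.c.\ by a $\Delta$-system argument. In particular, every subset of $V_\delta^W$ in $W[G]$ appears at some stage $\beta<\delta^+$.

For $s\subseteq\delta^+$, let $\CC_s$ be the product, with supports of size $<\delta$, of the forcings which shoot a club through $\delta\setminus T_i$, for $i\in s$. For finite $a\subseteq\beta\leq\delta^+$, let
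\[
M(\beta,a)=\text{a generic extension of }W[G_\beta]\text{ by }\CC_{\beta\setminus a}.
\]
Any two conditions of $\CC_s$ have extensions with the same support and heights, and the cones below these are isomorphic. So the truth in $M(\beta,a)$ of an assertion with parameters from $W[G_\beta]$ does not depend on the generic.

\begin{lemma}\label{closed}
Let $a\subseteq\eta<\beta\leq\delta^+$, with $a$ finite. Then $M(\beta,a)$ is an extension of $M(\eta,a)$ by a $\delta$-closed forcing, which has size $\delta$ if $\beta<\delta^+$.
\end{lemma}

In particular $M(\beta,\emptyset)$ is a $\delta$-closed extension of $W$. Hence all the models $M(\beta,a)$ are mild, and $\PP$ is $\delta$-strategically closed. By the product lemma, $M(\beta+1,a\cup\{\beta\})$ is the extension of $M(\beta,a)$ by $\QQ_\beta$.

\begin{proof}
We use induction on $\beta$ and work in the mild extension $M(\eta,a)$. There, by a diagonal intersection, $E^\eta_a$ contains a club $D$. Consider the pairs $(q,r)$, where $q$ is a condition in the part of the iteration indexed by $[\eta,\beta)$, and $r\in W$ is a function which $q$ forces to lie in $\CC_{[\eta,\beta)}$. Call $(q,r)$ \emph{flat} if:
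\begin{itemize}
\item $q$ and $r$ have the same domain $s$, and all their coordinates have the same height $h\in D$;
\item for every limit $i\in s$ we have $I^i_h\cap\eta=I^\eta_h$ and $I^i_h\setminus\eta\subseteq s$.
\end{itemize}

Take a descending sequence of fewer than $\delta$ flat pairs. If the heights are eventually constant, the coordinatewise union is flat. Otherwise let $\gamma$ be their supremum. Take coordinatewise unions and give them height $\gamma$, adding $\gamma$ to the club-shooting coordinates only. We check by induction on $i$ that this gives a condition.

If $\QQ_i=\QQ(A,j)$, then $r(i)\cap\gamma$ is a club in $\gamma$ which avoids the set built at coordinate $i$. So $\gamma$ is not a $1$-limit point of that set, which is therefore $j$-closed. If $i$ is a limit ordinal, let $C$ be the closure of the set of heights which occur after $i$ enters the domain. Let $h\in C$ and $i'\in I^i_h\setminus a$. If $i'<\eta$, then $i'\in I^\eta_h$ and $h\in D$. If $i'\geq\eta$, then $h\in r(i')$. In both cases $h\notin T_{i'}$. So $C\subseteq E^i_a$ is forced, and hence $\gamma\in\Gamma_i$. Thus the flat pairs are $\delta$-closed.

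Every pair has flat extensions of arbitrarily large height, by the same induction on $\beta$. If $\beta=i+1$, extend the part below $i$ to a flat pair of large height. When $i$ is a limit ordinal, do this $\omega$ times and take the limit, so that the second requirement holds for $i$ as well. The height $h$ then has cofinality $\omega$ and is forced into $E^i_a$, hence into $\Gamma_i$. Now raise $q(i)$ and $r(i)$ to height $h$. If $\beta$ is a limit of cofinality $\geq\delta$, supports are bounded. If $\cf\beta<\delta$, flatten successively along a cofinal sequence, using closure.

It follows that the part of the iteration indexed by $[\eta,\beta)$ adds no short sequences. So the flat pairs are dense in its composition with $\CC_{[\eta,\beta)}$, and the lemma follows from $\CC_{\beta\setminus a}=\CC_{\eta\setminus a}\times\CC_{[\eta,\beta)}$.
\end{proof}

The clubs through the sets $\Gamma_\beta$ were added for the sake of the next lemma.

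\begin{lemma}\label{stationary}
Let $\beta=\lambda+1$, where $\lambda<\delta^+$ is a limit ordinal, and let $B\subseteq\delta$ be stationary in $W[G_\beta]$. Then $B$ is stationary in $M(\beta,a)$ for some finite $a\subseteq\beta$, and hence for every larger one.
\end{lemma}

\begin{proof}
Work in $W[G_\beta]$, where $\Gamma_\lambda$, and therefore $\Gamma_\beta$, contains a club. A witness $a$ to $\gamma\in\Gamma_\beta$ may be taken inside $I^\beta_\gamma$. So by Fodor's lemma we may assume that $B\subseteq\Int_1(E^\beta_a)$ for a fixed $a$.

Let $r\in\CC_{\beta\setminus a}$, and let $\dot C$ be a name for a club. For all $\xi$ in some club $D$ we have a model $N_\xi$ of size $<\delta$, elementary in a large well-ordered $H(\chi)$ and containing these objects, such that $N_\xi\cap\delta=\xi$, $V_\xi\subseteq N_\xi$ and $N_\xi\cap\beta=I^\beta_\xi$. Let $\gamma\in B$ be a limit point of $D$. Choose a continuous increasing sequence $\langle\xi_\nu:\nu\leq\cf\gamma\rangle$ in $D$, ending at $\gamma$, with $\xi_\nu\in E^\beta_a$ for limit $\nu$.

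Let $r_0=r$. Let $r_{\nu+1}$ be the least extension of $r_\nu$ which has all heights above $\xi_\nu$ and forces some specific ordinal above $\xi_\nu$ into $\dot C$. At a limit $\nu$, take coordinatewise unions and put $\xi_\nu$ on top. The condition $r_{\nu+1}$ is definable from the given objects and $\langle\xi_\mu:\mu\leq\nu\rangle$, so it lies in $N_{\xi_{\nu+1}}$. Hence at a limit $\nu$ the support is contained in $I^\beta_{\xi_\nu}\setminus a$, and $r_\nu$ is a condition because $\xi_\nu\in E^\beta_a$. The last condition forces $\gamma\in\dot C$.
\end{proof}

\subsection{Building the filter}

\begin{definition}
A $\Pi^1_1$ statement $\sigma\in W[G]$ at $\delta$ is \emph{firm} if it is true in $M(\delta^+,b)$ for some finite $b$. In a mild extension of $W$, a set $Z\subseteq\delta$ is \emph{heavy} if for every true $\Pi^1_1$ statement $\sigma$ at $\delta$ there is an inaccessible $\gamma\in Z$ such that $\sigma{\restriction}\gamma$ is firm in the sense of stage $\gamma$.
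\end{definition}

Firm statements are true, by downward absoluteness. So heavy sets are $\Pi^1_1$-indescribable, and in particular stationary. Taking conjunctions of statements shows that the sets which are not heavy form an ideal.

Let $\alpha=\ord(\delta)$. Along with the iteration we define an increasing sequence of families $\G_\beta\in W[G_\beta]$ of $k$-open subsets of $\delta$, for a certain $k\geq2$. We take unions at limits, and we always close the families under finite intersections. We also fix a family $\Hh$ of sets which must be kept large. There are three cases.

\emph{Zero case.} If $\alpha=0$, let $k=2$ and $\G_\beta=\{\emptyset\}$ for all $\beta$.

\emph{Successor case.} If $\alpha$ is a successor, let $k=2$ and $\G_0=\{O_\delta\}$. Let $\Hh$ consist of the sets $f^{-1}(y)\cap\delta$, where $y$ is an immediate successor of $f(\delta)$.

\emph{Limit case.} If $\alpha$ is a limit, put $\alpha_2=\alpha$ and $\alpha_{j+1}=\ell(\alpha_j)$. Since $\alpha<\varepsilon_0$, there is $k\geq2$ such that $\alpha_2,\dots,\alpha_k$ are limits and $\alpha_{k+1}$ is a successor. Let $\G_0$ be generated by $O_\delta$ and the following subsets of $\delta$:
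\[
\{\rho_j<\alpha_j\}\quad(2\leq j\leq k),\qquad \{\rho_j>\xi\}\quad(2\leq j<k,\ \xi<\alpha_j).
\]
Let $\Hh$ consist of the sets $\{\rho_k>\xi\}\cap\delta$ for $\xi<\alpha_k$.

\medskip
When $\alpha>0$, call a family $\G\in W[G_\beta]$ \emph{$\beta$-large} if for all $U\in\G$, $H\in\Hh$ and finite $a\subseteq\beta$ there is a finite $a'$ with $a\subseteq a'\subseteq\beta$ such that $U\cap H$ is heavy in $M(\beta,a')$. Lemma \ref{large} will show that $\G_\beta$ is $\beta$-large.

Using $2^\delta=\delta^+$, fix in $W$ a bookkeeping in which every name for one of the following tasks is scheduled at unboundedly many non-limit stages $\beta$. If the hypothesis of the scheduled task fails in $W[G_\beta]$, we perform (T0).
\begin{enumerate}
\item[(T0)] Force with $\Add(\delta,1)$.
\item[(T1)] A $2$-open $A$ containing a member of $\G_\beta$ is given. Force with $\QQ(A,1)$.
\item[(T2)] We are given $j\geq2$, a set $A$, and a $j$-closed $F\subseteq A$. Force with $\QQ(A,j)$, and add $\Int_2(\delta\setminus(T_\beta\triangle F))$ to the family.
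\item[(T3)] We are given $2\leq j<k$ and a $(j+1)$-open $A$ containing a member of $\G_\beta$. Force with $\QQ(A,j)$, and add $\Int_{j+1}(T_\beta)$ to the family.
\item[(T4)] A $k$-open $A$ is given. If adding $A$ to $\G_\beta$ produces a $\beta$-large family, add it. Otherwise choose $U\in\G_\beta$, $H\in\Hh$ and a finite $a$ such that $U\cap A\cap H$ is not heavy in $M(\beta,a')$ for any finite $a'\supseteq a$, and add $\delta\setminus\cl_2(U\cap A\cap H)$. Then force with $\Add(\delta,1)$.
\end{enumerate}
In the zero case we use only (T0)--(T2), and add nothing to the family. This completes the definition of the forcing. Put $\G=\bigcup_{\beta<\delta^+}\G_\beta$.

Tasks (T1) and (T3) will make the members of $\G$ into neighborhoods of $\delta$, and (T4) will make $\G$ maximal. Task (T2) is performed for the benefit of the stages above $\delta$.

\subsection{Preserving heaviness}

We prove by induction on the inaccessible $\delta$ that $(\dagger)_1$--$(\dagger)_4$ and the following two assertions hold in $W[G]$.
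\begin{enumerate}
\item[$(\dagger)_5$] A $2$-open subset of $\delta$ is a punctured $2$-neighborhood of $\delta$ iff it contains a member of $\G$.
\item[$(\dagger)_6$] If $\sigma$ is firm, then the inaccessibles $\gamma<\delta$ with $\sigma{\restriction}\gamma$ firm form a punctured $2$-neighborhood of $\delta$.
\end{enumerate}
All of these are trivial in the zero case, where $\delta$ is $2$-isolated. So assume that $\alpha>0$ and that they hold below $\delta$. Note that the members of $\G_0$ are then indeed $k$-open.

\begin{lemma}\label{base}
In $W$, the set $f^{-1}(y)\cap\delta$ is heavy whenever $\rk y<\alpha$. Consequently $\G_0$ is $0$-large.
\end{lemma}

\begin{proof}
Work in $L$, where $\delta$ is weakly compact and $\RR_\delta\subseteq V_\delta$ is $\delta$-c.c. Suppose $p\in\RR_\delta$ forces that $(\varphi,\dot X)$ is true, with $\dot X\subseteq V_\delta$. This fact is itself a $\Pi^1_1$ statement about $\RR_\delta$ and $\dot X$. It reflects to a Mahlo cardinal $\gamma$ of order $\rk y$ with $p\in V_\gamma$. By the chain condition we may also require that $\dot X\cap V_\gamma$ be an $\RR_\gamma$-name for the restriction of the predicate to $V_\gamma$. Thus $p$ forces that the restricted statement is true after $\RR_\gamma$. By Lemma \ref{closed} it remains true in $M^\gamma(\gamma^+,\emptyset)$, so it is firm. Now extend $p$ to force $f(\gamma)=y$.

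The second assertion is immediate in the successor case. In the limit case, let $\xi_j<\alpha_j$ be given for $2\leq j\leq k$. Put $\beta_k=\xi_k+1$ and $\beta_j=\xi_j+\omega^{\beta_{j+1}}$ for $j<k$. Then $\xi_j<\beta_j<\alpha_j$. If $\gamma<\delta$ and $f(\gamma)=f(\delta)^\frown(\beta_2,0)$, then $\rho_j(\gamma)=\beta_j$ for all these $j$. So each $U\cap H$ contains a heavy set.
\end{proof}

\begin{lemma}\label{light}
In a mild extension, if $Z$ is not heavy, then neither is $\cl_2(Z)$.
\end{lemma}

\begin{proof}
Let $\sigma$ witness that $Z$ is not heavy. The set of inaccessibles $\gamma<\delta$ with $\sigma{\restriction}\gamma$ firm is disjoint from $Z$. It is $2$-open by $(\dagger)_6$ below $\delta$, so it is disjoint from $\cl_2(Z)$.
\end{proof}

The following is the main step.

\begin{lemma}\label{preserve}
Let $Z$ be heavy in a mild extension $W'$, and let $A,F\in W'$.
\begin{enumerate}
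\item[(0)] $Z$ is heavy after forcing over $W'$ with $\Add(\delta,1)$.
\end{enumerate}
If $T$ is added by $\QQ(A,j)$ over $W'$, then the following sets are heavy in $W'[T]$:
\begin{enumerate}
\item $Z\cap T$, if $j=1$, $A$ is $2$-open and $Z\subseteq A$;
\item $Z\cap\Int_2(\delta\setminus(T\triangle F))$, if $j\geq2$ and $F\subseteq A$ is $j$-closed;
\item $Z\cap\Int_{j+1}(T)$, if $j\geq2$, $A$ is $(j+1)$-open and $Z\subseteq A$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\QQ\subseteq V_\delta$ be the forcing in question. The extension is mild, since $\QQ(A,j)$ followed by shooting a club through $\delta\setminus T$ has a dense $\delta$-closed subset. Suppose $p$ forces that $(\varphi,\dot X)$ is true. Represent $\dot X$ by the relations $q\Vdash v\in\dot X$ and $q\Vdash v\notin\dot X$, for $q\in\QQ$ and $v\in V_\delta$.

Consider the assertion that each $v$ is decided by a dense set of conditions and that $p$ forces $(\varphi,\dot X)$. It is a true $\Pi^1_1$ statement $\sigma$ of $W'$: one quantifies over names contained in $V_\delta$, and the forcing relation for the first-order matrix is definable. Choose $\gamma\in Z$ with $p\in V_\gamma$ such that $\sigma{\restriction}\gamma$ is firm, with witness $b\subseteq\gamma^+$.

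Put $\bar\QQ=\QQ\cap V_\gamma$. This is $\Add(\gamma,1)$ or $\QQ^\gamma(A\cap\gamma,j)$. We select a task of stage $\gamma$ which forces with $\bar\QQ$.
\begin{itemize}
\item In case (0), take (T0).
\item In case (1), take (T1) for $A\cap\gamma$. As $\gamma\in A$, its hypothesis holds at all large stages, by $(\dagger)_5$ at $\gamma$.
\item In case (2), take (T2) for $j$, $A\cap\gamma$ and $F\cap\gamma$.
\item In case (3), use Lemma \ref{basic}(4) to choose a $j$-closed $(j+1)$-neighborhood $F\subseteq A\cap[0,\gamma]$ of $\gamma$. Take (T2) for $j$, $A\cap\gamma$ and $F\cap\gamma$.
\end{itemize}
A name for this task is scheduled unboundedly often, and supports are bounded. So by density there are arbitrarily large $i<\gamma^+$ at which the task is performed and the generic filter $\bar G\subseteq\bar\QQ$ added at $i$ contains $p$. Choose such an $i$ with $b\subseteq i$ and $\sigma{\restriction}\gamma\in W^\gamma[G^\gamma_i]$.

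By downward absoluteness, $\sigma{\restriction}\gamma$ is true in $M^\gamma(i,b)$. Hence $\bar G$ evaluates the restriction of $\dot X$ to a set $\bar X\subseteq V_\gamma$ such that $(\varphi,\bar X)$ is true in $M^\gamma(i+1,b\cup\{i\})$. By Lemma \ref{closed} it remains true in $M^\gamma(\gamma^+,b\cup\{i\})$. So $(\varphi,\bar X)$ is firm.

Any lower bound of $\bar G$ in $\QQ$ forces $\dot X\cap V_\gamma=\bar X$. It remains to find one which forces $\gamma$ into the required set. In case (0), take the union of $\bar G$. Otherwise let $\bar T\subseteq\gamma$ be the set added by $\bar G$. In case (1), take $(\gamma,\bar T\cup\{\gamma\})$.

In cases (2) and (3), $\bar T$ agrees with $F$ on a punctured $2$-neighborhood of $\gamma$, by (T2) and $(\dagger)_5$ at $\gamma$. Put $t=\bar T\cup(F\cap\{\gamma\})\subseteq A$. If $\gamma\notin F$, then $\gamma\notin d_j(F)$, and so $\gamma\notin d_j(\bar T)$ because $j\geq2$. Thus $t$ is $j$-closed. The condition $(\gamma,t)$ forces that $T$ agrees with $F$ on a $2$-neighborhood of $\gamma$. This is what (2) requires. In case (3) it implies that $T$ is a $(j+1)$-neighborhood of $\gamma$.
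\end{proof}

\begin{lemma}\label{large}
For every $\beta<\delta^+$, the family $\G_\beta$ is $\beta$-large. If \textup{(T1)} is performed at $\beta$, then $T_\beta$ is stationary in $W[G]$.
\end{lemma}

\begin{proof}
We use induction on $\beta$, starting from Lemma \ref{base}. Let $\beta$ be a limit, and let $U,H,a$ be given. Choose $\eta<\beta$ with $U\in\G_\eta$ and $a\subseteq\eta$. Then $U\cap H$ is heavy in some $M(\eta,a')$ with $a'\supseteq a$. It is heavy in $M(\beta,a')$ by Lemmas \ref{closed} and \ref{preserve}(0).

For the step from $\beta$ to $\beta+1$, note first that the addition made by (T4) keeps the family $\beta$-large. In the second alternative this holds because, by Lemma \ref{light}, the set removed is not heavy in any $M(\beta,a')$ with $a'\supseteq a$. So we may regard that addition as part of $\G_\beta$.

Now let $U\in\G_\beta$, $H\in\Hh$ and a finite $a\subseteq\beta+1$ be given. For (T1) and (T3), shrink $U$ so that $U\subseteq A$. Choose $a'\supseteq a\cap\beta$ with $U\cap H$ heavy in $M(\beta,a')$. If $\beta$ is a limit ordinal, then $\Gamma_\beta$ contains a club in this model, so $\QQ_\beta$ is equivalent to $\Add(\delta,1)$ there. In every case, Lemma \ref{preserve} shows that $U\cap H$, intersected with the set added by (T2) or (T3) if there is one, is heavy in $M(\beta+1,a'\cup\{\beta\})$.

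For (T1), the same lemma shows that $T_\beta$ is heavy in this model, hence stationary. It remains stationary in $M(\delta^+,a'\cup\{\beta\})$, which contains $W[G]$.
\end{proof}

\subsection{The neighborhoods of $\delta$}

Work in $W[G]$. By Lemma \ref{large}, all the sets $U\cap H$ with $U\in\G$ and $H\in\Hh$ are nonempty. Task (T4) gives the following maximality property:
\begin{equation}\tag{$*$}
\text{a $k$-open subset of $\delta$ which meets every $U\cap H$ belongs to $\G$.}
\end{equation}

Let $B$ be stationary, and fix $U$ and $H$. By Lemmas \ref{stationary} and \ref{large} there is a model $M(\beta,a)$ in which $B$ is stationary and $U\cap H$ is heavy. So $d_1(B)$ meets $U\cap H$. By $(*)$, $d_1(B)\cap\delta\in\G$. Hence every punctured $2$-neighborhood of $\delta$ contains a member of $\G$. Conversely, if a $2$-open $A$ contains a member of $\G$, then (T1) provides a stationary $T$ with $d_1(T)\cap\delta\subseteq T\subseteq A$. This proves $(\dagger)_5$.

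Let $\sigma$ be firm with witness $b$, and let $A$ be the set of inaccessibles $\gamma<\delta$ with $\sigma{\restriction}\gamma$ firm. By induction $A$ is $2$-open. Each $U\cap H$ is heavy in some $M(\beta,a)$ with $b\subseteq a$ and $\sigma\in W[G_\beta]$, and $\sigma$ is true there. So $A$ meets $U\cap H$. Now $(\dagger)_6$ follows from $(*)$ and $(\dagger)_5$.

In the successor case, $(\dagger)_5$ shows that $O_\delta$ is a punctured $2$-neighborhood of $\delta$, and that $\delta\in d_2(H)$ for all $H\in\Hh$. So $\rho_2(\delta)=\alpha$, and $\delta$ is $3$-isolated by Lemma \ref{basic}(3). This gives $(\dagger)_1$--$(\dagger)_4$. The limit case needs one more lemma.

\begin{lemma}\label{nbhd}
In the limit case, the following hold for $2\leq j\leq k$.
\begin{enumerate}
\item A $j$-open subset of $\delta$ is a punctured $j$-neighborhood of $\delta$ iff it contains a member of $\G$.
\item If $B\subseteq\delta$ and $\delta\in d_j(B)$, then $U\cap H\subseteq d_j(B)$ for some $U\in\G$ and $H\in\Hh$.
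\end{enumerate}
\end{lemma}

\begin{proof}
We know (1) for $j=2$. Assume it for $j$, and let $\delta\in d_j(B)$. The $j$-open set $\delta\setminus\cl_j(B)$ is not in $\G$. By $(*)$ there are $U\in\G$ and $\xi<\alpha_k$ with $U\cap\{\rho_k>\xi\}\subseteq\cl_j(B)$. As $U$ is $k$-open,
\[
U\cap\{\rho_k>\xi+1\}\subseteq d_k(\cl_jB)\subseteq d_j(\cl_jB)=d_j(B).
\]
This is (2) for $j$.

Suppose also that $j<k$. If $\delta\in d_j(B)$, then $d_j(B)\cap\delta$ is $k$-open. It meets every $U\cap H$, by (2) and because $\Hh$ is a chain. So it belongs to $\G$. Hence every punctured $(j+1)$-neighborhood contains a member of $\G$.

Conversely, let $A$ be $(j+1)$-open and contain a member of $\G$. Task (T3) provides a $j$-closed $T\subseteq A$ which contains a member of $\G$. By (1) for $j$, we have $\delta\in d_j(T)$. So $d_j(T)\cap\delta\subseteq A$ is a punctured $(j+1)$-neighborhood.
\end{proof}

By Lemma \ref{nbhd}(1) and the choice of $\G_0$ and $\Hh$, we have $\rho_j(\delta)=\alpha_j$ for $2\leq j\leq k$. This gives $(\dagger)_1$ and $(\dagger)_4$, and the case $j=k$ of the lemma gives $(\dagger)_3$.

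For $(\dagger)_2$, write $\alpha_{k+1}=\zeta+1$. If $\xi<\alpha_k$, then $\xi+\omega^\zeta<\alpha_k$. So every set $U\cap\{\rho_k>\xi\}$ with $U\in\G$ contains a point with $\rho_k=\xi+\omega^\zeta$, and that point has $\rho_{k+1}=\zeta$. Hence $\rho_{k+1}(\delta)\geq\alpha_{k+1}$. Lemma \ref{basic}(3) gives equality, and also $\rho_j(\delta)=0$ for $j>k+1$. Theorem \ref{model} is proved.

\section{Completeness of $\GLP$ with respect to the derived topologies}\label{complete}

Work in the model of Theorem \ref{model}. We construct correct maps for $2$-trees, then for $1$-trees, and finally for $0$-trees. The \emph{first label} of a non-root node is the first label on the path from the root to it.

\subsection{The modalities from $[2]$ on}

Put $e(0)=0$ and $e(\beta)=\omega^\beta$ for $\beta>0$. For a node $w$ of a $2$-tree and $j\geq2$, define ordinals
\begin{align*}
b_j(w)&=\max\{h_j(c)+1: c\text{ is a child of }w\text{ by an edge labeled }j\},\\
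h_j(w)&=b_j(w)+e(h_{j+1}(w)).
\end{align*}
Here $\max\emptyset=0$, and $h_j=0$ when $j$ exceeds all labels. Then $\ell(h_j(w))=h_{j+1}(w)$. Write $h_j(S)$ for the value at the root of $S$. If all labels of $S$ are $\leq n$, then $h_2(S)<\Lambda_n$.

\begin{definition}
A \emph{chart} is a map $\chi:O\to\K_\alpha$, where $O\subseteq\Omega$ is $2$-open, such that for each $\gamma\in O$:
\begin{itemize}
\item $\rk\chi(\gamma)=\rho_2(\gamma)$;
\item on some punctured $2$-neighborhood of $\gamma$, all values of $\chi$ properly extend $\chi(\gamma)$;
\item if $\rho_2(\gamma)$ is a successor, then $\gamma\in d_2(\chi^{-1}(y))$ for every immediate successor $y$ of $\chi(\gamma)$.
\end{itemize}
\end{definition}

The restriction of a chart to the preimage of a cone is a chart into that cone. A chart into a cone is also a chart into the whole tree.

\begin{lemma}\label{twotree}
Let $S$ be a $2$-tree with root $r$, and let $\alpha=h_2(S)$. There is a map $u_S:\K_\alpha\to S$, sending the root and no other node to $r$, with the following property. For every chart $\chi$ into $\K_\alpha$ and every $j\geq2$, the map $g=u_S\circ\chi$ is $j$-correct, and
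\begin{enumerate}
\item[\textup{(C)}] $b_j(w^j)\leq\rho_j(\gamma)\leq h_j(w^j)$ whenever $g(\gamma)=w$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $\alpha$. If $\chi(\gamma)$ is the root, then $\rho_j(\gamma)=h_j(S)$ for all $j\geq2$, by $(\dagger)_2$. So (C) will hold at such points, and (A) and (B) are trivial there when $h_j(S)=0$. This settles $\alpha=0$, where $S=\{r\}$. Note also that if the lemma holds for $S'$ and $\beta\leq h_2(S')$, then restricting $u_{S'}$ to a cone gives a map $\K_\beta\to S'$ which satisfies (A)--(C) for all charts.

\emph{Suppose $\alpha$ is a successor.} Then all edges at $r$ have label $2$. Let $S_1,\dots,S_m$ be the subtrees attached to $r$. Map the cone above $\langle(h_2(S_i),i)\rangle$ by $u_{S_i}$. Map all other cones above immediate successors of the root into an $S_i$ with $h_2(S_i)$ maximal. For $w\in S_i$, the node $w^j$ is the same in $S_i$ and in $S$. So (A)--(C) hold at the points not mapped to $r$.

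Let $g(\gamma)=r$. Then (B) for $j=2$ is clear. The point $\gamma$ is a $2$-limit of points mapped to the root of $S_i$. By (A) for $S_i$, each of these is a $2$-limit of points mapped to any other given node of $S_i$. This gives (A) at $\gamma$.

\emph{Suppose $\alpha$ is a limit.} Put $\alpha_j=h_j(S)$, and let $k+1\geq3$ be the largest label at $r$. Let $Q_1,\dots,Q_m$ be the subtrees attached to $r$ by this label, and write $\alpha_{k+1}=\zeta+1$. We approximate $S$ by stacking the $Q_i$ along edges labeled $k$, in analogy with the reduction property of \cite{bek04}.

Let $F_0$ be the forest of subtrees attached to $r$ by the label $k$. Let $F_{s+1}$ consist of $m$ trees, the $i$th of which is a copy of $Q_i$ with a copy of $F_s$ attached to its root by edges labeled $k$. The nodes of these copies of the $Q_i$ have \emph{level} $s+1$, and they keep this level in all later copies. Obtain $S^s$ from $S$ by removing the subtrees attached to $r$ by the labels $k$ and $k+1$, and attaching $F_s$ by the label $k$. Let $\pi$ send each non-root node of $S^s$ to the node of $S$ of which it is a copy. We have
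\[
\mu_s:=h_k(S^s)=b_k(r)+(e(\zeta)+1)\cdot s,
\]
and these ordinals increase to $b_k(r)+\omega^{\zeta+1}=\alpha_k$. It follows that $h_j(S^s)$ increases to $\alpha_j$ for every $j\leq k$.

For each immediate successor $\langle(\beta,i)\rangle$ of the root of $\K_\alpha$, choose $s$ with $\beta<h_2(S^s)$. By induction, map the cone above it into the non-root nodes of $S^s$, and then apply $\pi$. This defines $u_S$. Given a chart, write $g'(\gamma)$ for the value before $\pi$ is applied. Thus $g'$ satisfies (A)--(C) on the preimage of each cone.

We first check (A)--(C) at a point $\gamma$ with $g(\gamma)\neq r$. Let $w=g'(\gamma)\in S^s$, and let $i$ be the first label of $\pi(w)$ in $S$.
\begin{itemize}
\item If $j\geq i$, then $\pi$ maps the labeled tree $\{w^j\}\cup R_{\geq j}(w)$ isomorphically onto the corresponding tree for $\pi(w)$. So the conditions carry over.
\item If $j<i$ and $j<k$, then $w^j$ and $\pi(w)^j$ are the two roots. The set $R_j$ and the ordinal $b_j$ are unchanged, $\pi$ maps $R_{\geq j}(w)$ into $R_{\geq j}(r)$, and $h_j(S^s)<\alpha_j$.
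\item If $j=k$ and $i=k+1$, then $\pi(w)^k=r$. Let $t$ be the level of $w$. Then $R_k(w)$ is a copy of $F_{t-1}$, so its image contains $R_k(r)$. Also $\pi$ maps $R_{\geq k}(w)$ into $R_{\geq k}(r)$. Finally, (C) for $g'$ gives
\begin{equation}\tag{$**$}
b_k(r)\leq\mu_{t-1}\leq\rho_k(\gamma)<\mu_t<\alpha_k .
\end{equation}
\end{itemize}

Now let $g(\gamma)=r$ and $j\leq k+1$. If $g(\gamma')$ has first label $i\leq k$, then (C) gives $\rho_i(\gamma')<b_i(r)<\alpha_i$. For $i<j$, the set $\{\rho_i>b_i(r)\}$ is a $j$-neighborhood of $\gamma$ which omits all such points. This proves (B).

For (A) with $j=k+1$, let $v\in Q_i$. By $(\dagger)_3$, we must find a preimage of $v$ in $U\cap\{\rho_k>\xi\}$, where $\xi<\alpha_k$ and $U$ is a $k$-open punctured neighborhood of $\gamma$. By (B) we may assume that $g[U]\subseteq R_{\geq k}(r)$. Choose $t\geq1$ with $\mu_{t-1}>\xi$, and $\gamma'\in U$ with $\rho_k(\gamma')=\mu_t$. The first label of $g(\gamma')$ cannot be $k$, so by $(**)$ the node $g'(\gamma')$ has a level $>t$. Hence $R_k(g'(\gamma'))$ contains a copy of $v$ of level $t$. By (A) for $g'$, some $\gamma''\in U$ is mapped to this copy. By $(**)$, $\rho_k(\gamma'')\geq\mu_{t-1}>\xi$, as required.

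Finally let $j\leq k$. We have just seen that $\gamma$ is a $j$-limit of points mapped into $Q_1$. Every node $w$ of $Q_1$ has $R_j(w)=R_j(r)$. So (A) at these points gives (A) at $\gamma$.
\end{proof}

\subsection{The modalities $[1]$ and $[0]$}

The remaining steps adapt the methods of Blass \cite{blass} and Beklemishev \cite{bekglb}. Put $\cf^*\gamma=\max(\omega,\cf\gamma)$.

\begin{lemma}\label{split}
Let $\kappa_1,\dots,\kappa_m$ be infinite regular cardinals with maximum $\nu$. The class $\{\cf^*\leq\nu\}$ can be partitioned into $1$-open classes $D_i\subseteq\{\cf^*\leq\kappa_i\}$ such that $D_i\cap\{\cf=\kappa_i\}$ is stationary in every ordinal of cofinality $>\nu$.
\end{lemma}

\begin{proof}
Fix a global square. We first partition $\nu^+$. Let $\kappa$ be one of the $\kappa_i$. By Fodor's lemma there are $\theta_\kappa$ and a stationary $B\subseteq(\nu,\nu^+)$ of points of cofinality $\kappa$ with $\otp C_\beta=\theta_\kappa$ for $\beta\in B$. For some $\eta<\theta_\kappa$, the map sending $\beta$ to the $\eta$th element $C_\beta(\eta)$ has infinitely many stationary fibers on $B$. Otherwise each of these at most $\nu$ regressive maps would be bounded on the intersection of $B$ with a club, and stationarily many $C_\beta$ would have a common bound.

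Choose a club in $\theta_\kappa$ of order type $\kappa$, lying above $\eta$ and above all the smaller $\theta_{\kappa'}$. Let $c$ be the set of its limit points, including $\theta_\kappa$. For each $i$ with $\kappa_i=\kappa$, choose a different value $\zeta_i$ with a stationary fiber, and put
\[
D'_i=\{\beta\in(\nu,\nu^+):\beta\text{ is a limit},\ \otp C_\beta\in c,\ C_\beta(\eta)=\zeta_i\}.
\]
By coherence these sets are $1$-clopen in $\nu^+$. Their points have cofinality $\leq\kappa_i$, and stationarily many have cofinality $\kappa_i$. They are pairwise disjoint, also for different $\kappa$. Add the rest of $\nu^+$ to one $D'_i$ with $\kappa_i=\nu$.

Define $p$ on $\{\cf^*\leq\nu^+\}$ as follows. Let $p(\beta)=\beta$ for $\beta\leq\nu^+$. For $\beta>\nu^+$, let $p(\beta)=0$ if $\beta$ is a successor, and $p(\beta)=p(\otp C_\beta)$ otherwise. Then $p$ preserves $\cf^*$. By induction and coherence, if $\cf\beta>\omega$, then $p$ maps some club of $\beta$ increasingly and continuously onto a club of $p(\beta)$. So the classes $D_i=p^{-1}[D'_i]$ are $1$-open, and the stationarity requirement holds at ordinals of cofinality $\nu^+$. These ordinals are stationary in every ordinal of larger cofinality, so it holds there too.
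\end{proof}

\begin{lemma}\label{onetree}
For every $1$-tree $S$ with labels $\leq n$ there are an infinite regular $\kappa_S<\Omega$ and a map $g_S:\{\gamma<\Omega:\cf^*\gamma\leq\kappa_S\}\to S$ which is $j$-correct for all $j\geq1$, such that $g_S(\gamma)$ is the root iff $\cf^*\gamma=\kappa_S$.
\end{lemma}

\begin{proof}
We use induction on $S$. Let $S_1,\dots,S_m$ be the subtrees attached to the root by the label $1$, and let $P$ be the $2$-tree which remains when they are removed. Put $\lambda=h_2(P)$ and $\nu=\max_i\kappa_{S_i}$, with $\nu=0$ if $m=0$. Let $\kappa_S$ be the least infinite regular cardinal above $\nu$ with $\rho_2\geq\lambda$. By $(\dagger)_1$ and $(\dagger)_4$, $\kappa_S<\Omega$ and $\rho_2(\kappa_S)=\lambda$.

Define $\chi(\kappa)\in\K_\lambda$ for infinite regular $\kappa\in(\nu,\kappa_S]$ as follows. If $\kappa$ is inaccessible, write $f(\kappa)=x^\frown z$, where $x$ is the shortest initial segment of rank $\leq\lambda$, and let $\beta=\rk x$. If it is not, let $z=\langle\rangle$ and $\beta=0$. Put $\chi(\kappa)=z$ if $\beta=\lambda$, and $\chi(\kappa)=\langle(\beta,0)\rangle^\frown z$ otherwise. Extend $\chi$ to
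\[
O=\{\gamma<\Omega:\nu<\cf^*\gamma\leq\kappa_S\}
\]
by $\chi(\gamma)=\chi(\cf^*\gamma)$. By $(\dagger)_4$ and Lemma \ref{basic}(5), this is a chart. Its value is the root exactly when $\cf^*\gamma=\kappa_S$.

Let $g_S=u_P\circ\chi$ on $O$. If $m>0$, apply Lemma \ref{split} to the cardinals $\kappa_{S_i}$, and let $g_S=g_{S_i}$ on $D_i\cap\Omega$. Correctness on the $1$-open sets $D_i$ holds by induction. Correctness on $O$ for $j\geq2$ is Lemma \ref{twotree}.

It remains to consider $j=1$ at a point $\gamma\in O$. Some punctured $1$-neighborhood of $\gamma$ consists of points with $\cf^*<\kappa_S$, which gives (B). Since $\cf^*\gamma>\nu$, the preimage of the root of each $S_i$ is stationary in $\gamma$. Each point of that preimage is a $1$-limit of preimages of every other node of $S_i$. This gives (A).
\end{proof}

\begin{lemma}\label{zerotree}
For every $0$-tree $S$ with labels $\leq n$ there are $\theta_S<\Omega$ and a map $g:[1,\theta_S]\to S$ which is $j$-correct for all $j$, such that $\theta_S$ is the only preimage of the root.
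\end{lemma}

\begin{proof}
We use induction on $S$. Let $S_1,\dots,S_m$ be the subtrees attached to the root by the label $0$, and let $P$ be the remaining $1$-tree. There is a map $g_P:[1,\kappa]\to P$ which is $j$-correct for $j\geq1$ and sends only $\kappa$ to the root. If $P$ has one node, take $\kappa=1$. Otherwise take $\kappa=\kappa_P$ from Lemma \ref{onetree}, which is uncountable. If $m=0$, this map is also $0$-correct.

If $m>0$, let $\theta=\theta_{S_1}+\dots+\theta_{S_m}$ and $\theta_S=\theta\cdot\omega\cdot\kappa$. Each block $(\theta\cdot\eta,\theta\cdot(\eta+1)]$, for $\eta<\omega\cdot\kappa$, is a union of clopen copies of the intervals $[1,\theta_{S_i}]$. On these use the maps for the $S_i$. The remaining points are the ordinals $\theta\cdot\omega\cdot\xi$ with $1\leq\xi\leq\kappa$; send such a point to $g_P(\xi)$. At these points, correctness for $j\geq1$ follows from Lemma \ref{basic}(5). Each of them is a limit of blocks, and every block is mapped onto $S_1\cup\dots\cup S_m$. Since only $\theta_S$ is sent to the root, the map is $0$-correct as well.
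\end{proof}

By Lemmas \ref{zerotree} and \ref{reduction}, $\GLP_n$ is complete for every $\Theta\geq\Omega$. Together with Section \ref{lower}, this proves Theorem \ref{main}. For Corollary \ref{cor}, carry out the construction over $L_\kappa$, where $\kappa$ is the least $\Pi^1_2$-indescribable cardinal of $L$.

\section{Concluding remarks}\label{remarks}

In the model for $n=\omega$, the logic $\GL$ is complete for each single topology $\tau_j$. The lower bound for $n=\omega$ uses only that no $\tau_j$ is discrete. So the completeness of $\GLP$ has no more consistency strength than this evident necessary condition.

Lemma \ref{down} has no analogue for $\tau_3$. In our model a cardinal of order $\omega$ in $L$ is a $\tau_3$-limit point, although it is not $\Pi^1_2$-indescribable in $L$. Thus downward absoluteness theorems for higher stationarity, such as that of Brickhill and Welch \cite{bw}, do need additional assumptions.

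The ordinal $\varepsilon_0$ enters the upper bound through the stacking of trees in Lemma \ref{twotree}, much as it enters the ordinal analysis of Peano arithmetic in \cite{bek04}. Bagaria \cite{bagaria} continued the derived topologies into the transfinite, and we have not treated their limit stages.

\begin{question}
What is the consistency strength of the completeness of the transfinite extensions of $\GLP$ for these topologies? Is it again given by orders of weak compactness, with $\varepsilon_0$ replaced by the order type of the corresponding notation system?
\end{question}

\begin{thebibliography}{99}

\bibitem{abashidze} M. Abashidze. Ordinal completeness of the G\"odel--L\"ob modal system. In \emph{Intensional Logics and the Logical Structure of Theories}, Metsniereba, Tbilisi (1985), 49--73 (in Russian).

\bibitem{bagaria} J. Bagaria. Derived topologies on ordinals and stationary reflection. \emph{Trans. Amer. Math. Soc.} 371 (2019), 1981--2002.

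\bibitem{bmm} J. Bagaria, M. Magidor and S. Mancilla. The consistency strength of hyperstationarity. \emph{J. Math. Log.} 20 (2020).

\bibitem{bms} J. Bagaria, M. Magidor and H. Sakai. Reflection and indescribability in the constructible universe. \emph{Israel J. Math.} 208 (2015), 1--11.

\bibitem{bek04} L. Beklemishev. Provability algebras and proof-theoretic ordinals, I. \emph{Ann. Pure Appl. Logic} 128 (2004), 103--123.

\bibitem{bek10} L. Beklemishev. Kripke semantics for provability logic GLP. \emph{Ann. Pure Appl. Logic} 161 (2010), 756--774.

\bibitem{bekglb} L. Beklemishev. Ordinal completeness of bimodal provability logic GLB. In \emph{Logic, Language, and Computation (TbiLLC 2009)}, Springer, 1--15.

\bibitem{bg13} L. Beklemishev and D. Gabelaia. Topological completeness of the provability logic GLP. \emph{Ann. Pure Appl. Logic} 164 (2013), 1201--1223. arXiv:1106.5693.

\bibitem{bg14} L. Beklemishev and D. Gabelaia. Topological interpretations of provability logic. In \emph{Leo Esakia on Duality in Modal and Intuitionistic Logics}, Springer (2014), 257--290. arXiv:1210.7317.

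\bibitem{blass} A. Blass. Infinitary combinatorics and modal logic. \emph{J. Symbolic Logic} 55 (1990), 761--778.

\bibitem{bw} H. Brickhill and P. D. Welch. Generalisations of stationarity, closed and unboundedness, and of Jensen's $\Box$. arXiv:1908.05920.

\bibitem{cummings} J. Cummings. Iterated forcing and elementary embeddings. In \emph{Handbook of Set Theory}, Springer (2010), 775--883.

\bibitem{devlin} K. Devlin. \emph{Constructibility}. Springer (1984).

\bibitem{golshani} M. Golshani. Completeness of GL and GLP for the natural derived topologies on ordinals. arXiv:2609.29708.

\bibitem{gz} M. Golshani and R. Zoghifard. Completeness of the G\"odel--L\"ob provability logic for the filter sequence of normal measures. \emph{J. Symbolic Logic}, published online 2023. arXiv:2110.02786.

\bibitem{hlh} Y. Hayut and C. Lambie-Hanson. Simultaneous stationary reflection and square sequences. \emph{J. Math. Log.} 17 (2017). arXiv:1603.05556.

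\bibitem{js} T. Jech and S. Shelah. Full reflection of stationary sets at regular cardinals. \emph{Amer. J. Math.} 115 (1993), 435--453.

\bibitem{kunen} K. Kunen. Saturated ideals. \emph{J. Symbolic Logic} 43 (1978), 65--76.

\bibitem{magidor} M. Magidor. Reflecting stationary sets. \emph{J. Symbolic Logic} 47 (1982), 755--771.

\end{thebibliography}
\end{document}
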